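\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\ul}{\underline}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{extlemma}{Extension Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[The Chern classes of a rational map]{The Chern classes of a rational map and a numerical criterion for local embeddings}
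\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a rational map from a complex projective manifold $X$ to a complete variety, we compare the Chern classes of $X$ with those of the Nash bundle of the image on a common model. If $c_1$ and $c_2$ agree numerically, we show that the map is everywhere defined, and that on a finite \'etale cover of $X$ it is the projection along an abelian variety followed by a local embedding. In particular, a projective manifold is determined within its birational class by its first two Chern classes. The main tool is a negativity lemma for the second Chern character, which detects the locus where a map fails to be a local embedding, however large its codimension. We apply it to show that every flip or flop of projective orbifolds changes $\ch_2$, and to characterize the toroidal birational maps by their logarithmic Chern classes.
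\end{abstract}

\maketitle

\section*{Introduction}

The behaviour of Chern classes under birational maps is usually studied one blow-up at a time. Porteous' formula (\cite{fulton}, 15.4) covers the blow-up of a smooth subvariety. A.~M.~Musta\c{t}\v{a} and A.~Musta\c{t}\v{a} \cite{mm} extended it to weighted blow-ups of smooth Deligne--Mumford stacks along local embeddings, and in this way computed the Chern classes of the spaces of genus zero stable maps to projective space. Such formulas lead from a given map to its effect on Chern classes. Here we go in the opposite direction, and ask how much of an arbitrary rational map can be read from that effect. A factorization into blow-ups and blow-downs is of little help, since the contributions of the steps come with both signs and may cancel.

For the first Chern class they often do. A birational map $\phi: X\dashrightarrow X'$ of projective manifolds, with a common resolution
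$$ X \stackrel{f}{\longleftarrow} Y \stackrel{g}{\longrightarrow} X', $$
is a $K$--equivalence when $f^*c_1(X)$ and $g^*c_1(X')$ agree. Flops are of this type, and so are all birational maps between Calabi--Yau manifolds. The known general results say that much of the higher Chern classes is then preserved as well. The Chern numbers which make up the elliptic genus do not change (\cite{totaro}, \cite{wang}, \cite{bl}), and by a theorem of Aluffi \cite{aluffi} the total Chern classes of $X$ and $X'$ are push-forwards of a single class on $Y$.

In this paper we show that for pull-backs the opposite is true: if $f^*c_i(X)$ and $g^*c_i(X')$ are numerically equivalent for $i=1,2$, then $\phi$ is an isomorphism (Corollary \ref{birational}). This is a special case of a classification of all the rational maps which preserve Chern classes. The image is allowed to be singular, and its tangent bundle is then replaced by the Nash bundle. By Theorem \ref{criterion}, a generically finite rational map from a projective manifold preserves $c_1$ and $c_2$ if and only if it is a local embedding, that is, an everywhere defined unramified morphism. By Theorem \ref{classification}, the only further possibility for a map of arbitrary rank is to contract an abelian factor of an \'etale cover. Smoothness is needed on one side only. The statements fail if both sides are singular, or if projectivity is dropped.

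Behind these results lies an inequality which does not involve $c_1$ and holds for orbifolds. Suppose that $\phi$ is a local embedding outside a closed subset $B$ of codimension at least two in an $n$--dimensional orbifold $X$, with $B$ as small as possible. Let $\delta$ be the difference of the two second Chern characters on $Y$, and let $H$ and $A$ be ample on $X$ and on $Y$. Theorem \ref{defect} says that the polynomial
$$ t\longmapsto \delta\cdot (tH+A)^{n-2} $$
has degree exactly $\dim B$ and a positive leading coefficient. Thus a class of codimension two sees the bad locus in any codimension. This applies at once to all flips and flops between orbifolds, and to the inverses of weighted blow-ups.

On a surface the inequality belongs to the theory of local Chern classes of Wahl \cite{wahl} and Langer \cite{langer1}, and the filtration by rank one sheaves which we use to prove it is theirs. In higher dimensions, Langer (\cite{langer2}, Proposition 5.10) proved an inequality for the discriminant of a bundle on a resolution, against $n-2$ divisors pulled back from the base. Such intersection numbers only see the components of $B$ of codimension two. To reach the others we mix the two polarizations, which leads to surfaces with singular image in $X$, and we determine the case of equality. For flops of $(-1,-1)$--curves on a threefold the change of $c_2$ is classical (see \cite{friedman}). The passage from generically finite maps to arbitrary ones relies on the structure theory of foliations with trivial canonical class (\cite{lpt}, \cite{druel}).

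The method also gives a converse to the blow-up formula itself. When the centre is a stratum of a simple normal crossings divisor, that formula amounts to the invariance of the logarithmic Chern classes. Theorem \ref{toroidal} shows that, among the birational maps which send no interior divisor to the boundary, the invariance of the first two of these classes singles out exactly the compositions of blow-ups and blow-downs of strata.

The material is arranged in three sections. The first contains the negativity lemma for $\ch_2$, which is proved for surfaces and then in general by slicing. In the second it is applied to cotangent bundles, and the classification theorems are deduced. The third treats flips, flops and weighted blow-ups, and ends with examples which show that the hypotheses cannot be removed. The Appendix records a purity statement for maps into a stack, in the form needed here.

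\section{The second Chern character of a modified vector bundle}

We work over $\CC$. Varieties are integral. Stacks are separated Deligne--Mumford stacks of finite type, and $\ul{X}$ denotes the coarse moduli space of $X$. An ample divisor on $X$ means one on $\ul X$, and its pull-backs are denoted by the same letter. Every stack admits a finite surjective morphism from a scheme (\cite{lmb}, Th\'eor\`eme 16.6). Recall that $\ch_2=\frac12(c_1^2-2c_2)$, and that a bundle and its dual have the same $\ch_2$.

\subsection{The case of a surface.}

\begin{definition}
Let $\cE$ be a vector bundle on a normal variety $Y$. A \emph{modification} of $\cE$ is a vector bundle $\cF$ on $Y$ together with an identification of the generic fibres of $\cE$ and $\cF$. Both are then subsheaves of one constant sheaf. We denote by $\Delta(\cE,\cF)$ the set of points where their stalks differ, and we let
$$\delta(\cE,\cF):=\ch_2(\cE)-\ch_2(\cF).$$
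\end{definition}

Locally, $\Delta(\cE,\cF)$ is the union of the polar loci of the entries of a transition matrix and of its inverse. So it is closed and of pure codimension one, if not empty. If $h:Y'\to Y$ is a proper, surjective, generically finite morphism of normal varieties, then
\begin{equation}\label{pullback}
h(\Delta(h^*\cE,h^*\cF))=\Delta(\cE,\cF),
\end{equation}
because each prime divisor of $Y$ is dominated by a prime divisor of $Y'$.

\begin{lemma}\label{surface}
Let $q:S\to X$ be a morphism from a smooth projective surface to a projective variety, with two-dimensional image. Let $\cE$ be a vector bundle on $X$, and let $\cF$ be a modification of $q^*\cE$ such that $\Delta:=\Delta(q^*\cE,\cF)$ has finite image in $X$. Then
$$\deg\delta(q^*\cE,\cF)\geq 0,$$
with equality if and only if $\Delta$ is empty.
\end{lemma}

\begin{proof}
The bundle $\cE$ is trivial on a neighbourhood of the finite set $q(\Delta)$. Thus $q^*\cE$ has a basis $e_1,\dots,e_r$ on a neighbourhood $N$ of $\Delta$. Intersect $q^*\cE$ and $\cF$ with the subspaces $\langle e_1,\dots,e_i\rangle$ of their common generic fibre. This gives two filtrations whose graded pieces are torsion free of rank one, and which agree outside $\Delta$.

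Let $\cL_i$ be the double dual of $\gr_i q^*\cE$. The double dual of $\gr_i\cF$ is then $\cL_i(D_i)$, for a divisor $D_i$ supported on $\Delta$. On $N$ we have $\gr_i q^*\cE=\cL_i=\cO_Ne_i$. Hence $c_1(\cL_i)\cdot D_i=0$, and the colength of $\gr_i\cF$ in $\cL_i(D_i)$ exceeds that of $\gr_iq^*\cE$ in $\cL_i$ by the contribution $\ell_i\geq 0$ of the points of $\Delta$. A subsheaf of colength $\ell$ in a line bundle $\cL$ has $\deg\ch_2=\frac12c_1(\cL)^2-\ell$. By additivity,
\begin{equation}\label{sum}
\deg\delta(q^*\cE,\cF)=\sum_{i=1}^r\Big(-\frac12D_i^2+\ell_i\Big).
\end{equation}
The curves in $\Delta$ are contracted by the birational part of the Stein factorization of $q$, so their intersection matrix is negative definite (\cite{km}, Lemma 3.40). Thus every term in (\ref{sum}) is nonnegative.

Suppose that the sum is zero. Then all $D_i$ and all $\ell_i$ vanish. In particular $\gr_1\cF=\cO_Ne_1$ on $N$, so $e_1$ is a section of $\cF$ there. The left side of (\ref{sum}) does not depend on the order of the basis, so the same holds for every $e_i$. Hence $q^*\cE\subseteq\cF$ on $N$. The two determinants differ by $\sum D_i=0$, so the inclusion is an equality and $\Delta$ is empty. The converse is clear.
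\end{proof}

\subsection{The general case.}

\begin{theorem}\label{negativity}
Let $X$ be an integral stack of dimension $n\geq2$ with projective coarse space, and let $f:Y\to X$ be a surjective, generically finite morphism from a normal projective variety. Let $\cE$ be a vector bundle on $X$ and $\cF$ a modification of $f^*\cE$. Assume that $B:=f(\Delta(f^*\cE,\cF))$ is nonempty, of dimension $b\leq n-2$. Then for all ample divisors $H$ on $X$ and $A$ on $Y$, the class $\delta=\delta(f^*\cE,\cF)$ satisfies
$$\delta\cdot H^jA^{n-2-j}=0 \ \mbox{ for } b<j\leq n-2, \qquad\mbox{and}\qquad \delta\cdot H^bA^{n-2-b}>0.$$
\end{theorem}

\begin{proof}
Choose a finite surjective morphism $X_1\to X$ from a normal variety, necessarily projective. Let $Y_1$ be the normalization of a component of $Y\times_XX_1$ which dominates $Y$. It is finite over $Y$ and dominates $X_1$. Passing to $Y_1\to X_1$ keeps $H$ and $A$ ample, multiplies the intersection numbers by $\deg(Y_1/Y)$, and by (\ref{pullback}) does not change $b$. We may therefore assume that $X$ is a projective variety, and also that $H$ and $A$ are very ample.

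Write $\Delta=\Delta(f^*\cE,\cF)$, and fix a component $P$ of $\Delta$ with $\dim f(P)=b$. There is a dense open subset $P^0\subseteq P$ near which both bundles are trivialized, $P$ has an equation $s$, and some entry of the transition matrix or of its inverse has the form $u/s^m$, with $u$ a unit and $m>0$.

Fix $j$ with $b\leq j\leq n-2$. Let $S_0\subseteq Y$ be the intersection of the preimages of $j$ general members $H_1,\dots,H_j$ of $|H|$ with $n-2-j$ general members of $|A|$. As these systems have no base points, $S_0$ meets each of finitely many given subvarieties in the expected dimension or not at all. Thus $H^jA^{n-2-j}$ is represented by a combination with positive coefficients of the components of the surface $S_0$. None of these components lies in $\Delta$, or in the locus where $f$ is not quasi-finite.

Let $S$ be a resolution of one of the components, and $q:S\to X$ the induced morphism. Then $q$ has two-dimensional image, and $\cF$ pulls back to a modification $\cF_S$ of $q^*\cE$ with
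$$q(\Delta(q^*\cE,\cF_S))\subseteq B\cap H_1\cap\dots\cap H_j.$$
If $j>b$ the set on the right is empty, and $\delta$ has degree zero on $S$. If $j=b$ the set is finite, and $\delta$ has nonnegative degree on $S$ by Lemma \ref{surface}.

It remains to find, for $j=b$, one component on which the degree is positive. Since $\dim f(P)=b$, we have $H^bA^{n-1-b}\cdot P>0$. So $S_0\cap P$ is a nonempty curve. It meets $P\setminus P^0$ in a finite set, and hence contains a point $y\in P^0$. Take for $S$ the resolution of a component through $y$. The function $s$ vanishes at the points of $S$ above $y$, but not identically. So $u/s^m$ has a pole on $S$, and $\Delta(q^*\cE,\cF_S)$ is not empty. Lemma \ref{surface} now gives a strict inequality.
\end{proof}

\begin{remark}\label{relative}
It is enough for $A$ to be ample relative to $\ul X$. Indeed, $A+mH$ is then ample for large $m$, and the assertions for $A+mH$ imply those for $A$ by expanding the powers.
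\end{remark}

\section{The Chern classes of a rational map}

\subsection{Local embeddings in codimension one.}

\begin{definition}
An \emph{orbifold} is a smooth connected stack with trivial generic stabilizer and projective coarse space. As in \cite{vistoli} and \cite{mm}, a \emph{local embedding} is a representable unramified morphism.
\end{definition}

Let $X$ be an orbifold of dimension $n$, and $Z$ a proper stack. A rational map $\phi:X\dashrightarrow Z$ is given by a morphism from a dense open subscheme $U$ of $X$. We always replace $Z$ by the closure of the image, with its reduced structure, so that $\phi$ is dominant. This has no effect on whether $\phi$ is a local embedding.

\begin{definition}\label{model}
A \emph{model} of $\phi$ consists of a normal projective variety $Y$, a surjective generically finite morphism $f:Y\to X$, and a morphism $g:Y\to Z$ identified with $\phi\circ f$ on a dense open set, such that the image $\hO$ of $g^*\Omega_Z$ in the sheaf of rational one-forms on $Y$ is locally free. The dual of $\hO$ is the pull-back of the \emph{Nash bundle} of $Z$. If $Z$ is smooth, then $\hO=g^*\Omega_Z$.

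We say that $\phi$ \emph{preserves} a characteristic class $\gamma$ of degree $i$ if $\gamma(f^*\cT_X)$ and $\gamma(\hO^{\vee})$ have the same degree on every $i$--dimensional subvariety of $Y$.
\end{definition}

Models exist. By a finite cover and Chow's lemma, there are projective varieties $X_1$ and $Z_1$ with generically finite surjections onto $X$ and $Z$. Take a component of $X_1\times_XU\times_ZZ_1$ which dominates $U$, and a projective variety birational to it on which both projections are regular. Then blow up to make $\hO$ locally free, and normalize. Any two models are dominated by a third, which may be taken smooth, and $\hO$ is compatible with pull-back. So the notion of preserving a class does not depend on the model.

\begin{notation}
Suppose that $\phi$ is generically finite. Then $\hO$ is a modification of $f^*\Omega_X$, and we write
$$\Delta(\phi):=\Delta(f^*\Omega_X,\hO),\qquad \delta(\phi):=f^*\ch_2(X)-\ch_2(\hO).$$
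We let $B(\phi)$ be the complement of the largest open substack of $X$ to which $\phi$ extends as a local embedding. Such a substack exists because extensions are unique (see the Appendix). We call $\phi$ a \emph{local embedding in codimension one} if $B(\phi)$ has codimension at least two.
\end{notation}

\begin{proposition}\label{locus}
If $\phi$ is a local embedding in codimension one, then $B(\phi)=f(\Delta(\phi))$.
\end{proposition}

\begin{proof}
Outside $B(\phi)$ the map $\phi^*\Omega_Z\to\Omega_X$ is surjective. Hence $f(\Delta(\phi))\subseteq B(\phi)$. Let $V:=X\setminus f(\Delta(\phi))$. We must show that $\phi$ extends to a local embedding on $V$. By (\ref{pullback}) we may take $Y$ smooth. Then $f^*\Omega_X$ and $\hO$ are subsheaves of $\Omega_Y$, and they coincide over $V$.

Let $C\subset Y$ be a curve which is mapped to a point of $\ul V$. The map $f^*\Omega_X\to\Omega_{\CC(C)}$ is zero. Therefore the map $g^*\Omega_Z\to\Omega_{\CC(C)}$, which has the same image, is zero as well, and $C$ is mapped to a point of $\ul Z$. It follows that each fibre of $Y\to\ul X$ over $\ul V$ has finite image in $\ul Z$. So the image of $Y$ in $\ul X\times\ul Z$, which is birational to $\ul X$, is finite over $\ul V$. As $\ul V$ is normal, we obtain a morphism $\ul V\to\ul Z$. By the Extension Lemma of the Appendix, $\phi$ extends to a morphism $V\to Z$.

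On $V$, the map $\phi^*\Omega_Z\to\Omega_X$ becomes surjective after pull-back by the surjective morphism $f$. Hence it is surjective, and $\phi$ is unramified. Finally, an automorphism of a point $x\in V$ with trivial image in $Z$ acts trivially on the tangent space at $x$, because the differential of $\phi$ is injective and equivariant. The stabilizers of an orbifold act faithfully on its tangent spaces. So $\phi$ is injective on stabilizers, and thus representable.
\end{proof}

\begin{theorem}\label{defect}
Let $X$ be an orbifold of dimension $n\geq 2$, and let $\phi:X\dashrightarrow Z$ be a rational map to a proper stack which is a local embedding in codimension one. Let $H$ be ample on $X$, and $A$ ample on a model of $\phi$. If $\phi$ is not a local embedding, then the polynomial
$$\delta(\phi)\cdot(tH+A)^{n-2}\in\QQ[t]$$
has degree $\dim B(\phi)$ and a positive leading coefficient. In particular, $\phi$ is a local embedding if and only if it preserves $\ch_2$.
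\end{theorem}

\begin{proof}
Apply Theorem \ref{negativity} to $\cE=\Omega_X$ and $\cF=\hO$, and use Proposition \ref{locus}. If $\phi$ is a local embedding, then $\hO=f^*\Omega_X$ and $\delta(\phi)=0$.
\end{proof}

\subsection{Maps which preserve the first two Chern classes.}

When the target is a variety, the first Chern class takes care of codimension one.

\begin{lemma}\label{first}
Let $\phi:X\dashrightarrow Z$ be a generically finite rational map from an orbifold to a complete variety. If $\phi$ preserves $c_1$, then it is a local embedding in codimension one.
\end{lemma}

\begin{proof}
As $\ul X$ is normal and $Z$ is complete, $\phi$ is a morphism on an open substack $X^0$ whose complement has codimension at least two. Define a divisor $D$ on $Y$ by the equality of subsheaves $\det\hO=f^*\omega_X(-D)$. Over $X^0$ we have $\hO\subseteq f^*\Omega_X$. So $D$ is effective there, and the image of its support is the ramification locus of $\phi$ in $X^0$.

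Let $H$ be ample on $X$. A component of $D$ whose image has codimension at least two contributes zero to $D\cdot H^{n-1}$. Any other component meets $f^{-1}(X^0)$, so it has a positive coefficient and contributes a positive amount. Since $D\cdot H^{n-1}=0$, there are no components of the second kind. Thus $\phi$ is unramified in codimension one. It is representable where it is unramified, as in the proof of Proposition \ref{locus}.
\end{proof}

\begin{theorem}\label{criterion}
For a generically finite rational map $\phi:X\dashrightarrow Z$ from an orbifold to a complete variety, the following are equivalent:
\begin{enumerate}
\item $\phi$ is a local embedding;
\item $\phi$ preserves all Chern classes;
\item $\phi$ preserves $c_1$ and $c_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (1) we have $\hO=f^*\Omega_X$, which gives (2), and (2) implies (3). Assume (3). By Lemma \ref{first}, $\phi$ is a local embedding in codimension one, which settles the case $n\leq1$. Since $c_1$ is preserved, so is $c_1^2$, and hence so is $\ch_2$. Theorem \ref{defect} gives (1).
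\end{proof}

\begin{corollary}\label{birational}
Let $\phi:X\dashrightarrow Z$ be a dominant, generically finite rational map from a projective manifold to a normal complete variety. If $\phi$ preserves $c_1$ and $c_2$, then $Z$ is smooth and $\phi$ is a finite \'etale morphism. In particular, a birational map between projective manifolds which preserves $c_1$ and $c_2$ is an isomorphism.
\end{corollary}

\begin{proof}
A proper unramified morphism is finite, and a dominant unramified morphism from a variety to a normal variety is \'etale (\cite{sga}, I, 9.11).
\end{proof}

For maps with positive dimensional fibres we need the following known facts. Let $\cG\subseteq\cT_X$ be a foliation on a projective manifold, with canonical class $K_{\cG}=-c_1(\cG)$. It is called uniruled if a general point of $X$ lies on a rational curve tangent to $\cG$.
\begin{itemize}
\item[(a)] If $\cG$ is not uniruled, then $K_\cG$ is pseudo-effective (\cite{cp}, Theorem 1.1; see also \cite{lpt}, Section 3).
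\item[(b)] If $\cG$ is not uniruled and $K_\cG\equiv0$, then $\cG$ has canonical singularities (\cite{lpt}, Corollary 3.8).
\item[(c)] If $\cG$ has algebraic leaves, canonical singularities and $K_\cG\equiv 0$, then there is a finite cover $F\times T\to X$ by a product of normal projective varieties, \'etale in codimension one, on which $\cG$ is induced by the projection to $T$ (\cite{druel}, Theorem 1.5). As $X$ is smooth, the cover is \'etale and $F$ and $T$ are smooth.
\item[(d)] A projective manifold with numerically trivial $c_1$ and $c_2$ has a finite \'etale cover by an abelian variety. This follows from Yau's theorem (\cite{kobayashi}, IV.4).
\end{itemize}

\begin{theorem}\label{classification}
Let $\phi:X\dashrightarrow Z$ be any rational map from a projective manifold to a complete variety. Then $\phi$ preserves $c_1$ and $c_2$ if and only if there exist an abelian variety $F$, a projective manifold $T$, a finite \'etale cover $\pi:F\times T\to X$ and a local embedding $\psi:T\to Z$, such that
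$$\phi\circ\pi=\psi\circ\mathrm{pr}_T.$$
In this case $\phi$ is a morphism of constant rank, and it preserves all Chern classes.
\end{theorem}

\begin{proof}
Suppose that such a factorization exists. Then $F\times T$ is a model of $\phi$, on which $\pi^*\Omega_X$ is the sum of $\hO=\mathrm{pr}_T^*\Omega_T$ and a trivial bundle. So all Chern classes are preserved. The closure of the graph of $\phi$ is the image of $F\times T$, hence finite over $X$. Thus $\phi$ is a morphism, and it has constant rank because $\phi\circ\pi$ does.

Conversely, assume that $\phi$ preserves $c_1$ and $c_2$. Choose a smooth model with $f$ birational, and let $\cG$ be the foliation by the fibres of $\phi$. Let $G$ be a component of a general fibre of $g$. The bundle $\hO$ is trivial on $G$, so $f^*K_X$ is numerically trivial on $G$. Therefore $K_G=K_{Y}|_G$ is numerically equivalent to the effective divisor $K_{Y/X}|_G$. So $G$ is not uniruled, and neither is $\cG$.

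On the open set where $f$ is an isomorphism, whose complement in $X$ has codimension at least two, $\hO$ is a subsheaf of full rank in the conormal sheaf $N_\cG^\vee\subseteq\Omega_X$. Hence
$$K_X-K_\cG=c_1(N^\vee_\cG)=f_*c_1(\hO)+R\equiv K_X+R$$
for an effective divisor $R$. By (a), the class $K_\cG\equiv-R$ is pseudo-effective, so $R=0$ and $K_\cG\equiv0$. Now (b) and (c) give an \'etale cover $\pi:F\times T\to X$ on which $\phi$ factors through a generically finite rational map $\psi:T\dashrightarrow Z$.

If $Y_T$ is a model of $\psi$, then $F\times Y_T$ is a model of $\phi$. Restricting the hypothesis to a slice $\{x\}\times Y_T$, we find that $\psi$ preserves $c_1$ and $c_2$. By Theorem \ref{criterion} it is a local embedding. Restricting to a slice $F\times\{y\}$, we find that $c_1(F)$ and $c_2(F)$ are numerically trivial. By (d) we may replace $F$ by an abelian variety.
\end{proof}

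\subsection{Toroidal maps.}

Let $(X,D)$ and $(X',D')$ be projective manifolds of dimension $n\geq2$ with reduced simple normal crossings divisors, and let $\phi:X\dashrightarrow X'$ be birational. Let $\Gamma$ be the normalization of the closure of its graph, with projections $f$ and $g$, and put
$$\cE:=f^*\Omega_X(\log D),\qquad\cE':=g^*\Omega_{X'}(\log D').$$
Both are sheaves of rational one-forms on $\Gamma$.

\begin{definition}
An ideal sheaf on $X$ is \emph{monomial} if it is locally generated by monomials in the equations of the components of $D$. We call $\phi$ \emph{toroidal} if $f$ and $g$ are normalized blow-ups of monomial ideals, and $f^{-1}(D)=g^{-1}(D')$ as sets.
\end{definition}

\begin{theorem}\label{toroidal}
Assume that $\phi$ maps no prime divisor of $X$ into $D'$, except possibly components of $D$. Then the following are equivalent:
\begin{enumerate}
\item $c_i(\cE)$ and $c_i(\cE')$ are numerically equivalent for $i=1,2$;
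\item $\cE=\cE'$;
\item $\phi$ is toroidal;
\item $\phi$ is a composition of blow-ups and blow-downs of strata of simple normal crossings pairs, each blow-up being given the reduced total transform as boundary.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By the hypothesis on $\phi$, logarithmic forms on $X'$ pull back to logarithmic forms at the generic point of every prime divisor of $X$. So $\cE'\subseteq\cE$ over the complement of a subset of codimension two. Intersecting the difference of the determinants with $H^{n-1}$, as in Lemma \ref{first}, shows that the inclusion is an equality in codimension one on $X$. As $\delta(\cE,\cE')$ is numerically trivial, Theorem \ref{negativity} gives (2).

Assume (2). Let $P$ be a prime divisor of $\Gamma$, and let $M$ be the stalk of $\Omega_\Gamma(\log P)$ at its generic point. It contains the stalk of $\cE=\cE'$, and there is a residue sequence
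$$0\to\Omega_{\CC(P)}\to M\otimes\CC(P)\to\CC(P)\to0.$$
Since $P$ is finite over its image in $X\times X'$, the differentials of functions pulled back from $X$ and from $X'$ together span $\Omega_{\CC(P)}$. By (2) all of them lie in $\cE$. Moreover, $\cE$ contains a form with nonzero residue along $P$ if and only if $f(P)\subseteq D$, and the same holds for $\cE'$ and $D'$. Hence $f^{-1}(D)=g^{-1}(D')$.

If $f(P)\not\subseteq D$, then $\cE=f^*\Omega_X$ at the generic point of $P$. So $f^*\Omega_X$ spans $\Omega_{\CC(P)}$, and $P$ is not contracted by $f$. If $f(P)\subseteq D$, then $\cE$ spans $M\otimes\CC(P)$, so its stalk is $M$ by Nakayama's lemma. Taking determinants, $P$ has log discrepancy zero with respect to $(X,D)$. Such a divisor defines a monomial valuation in the equations of $D$ at the generic point of a stratum (\cite{jm}, Section 5). Thus for every $f$--exceptional $P$ and every $m$, the ideal of the functions on $X$ which vanish to order at least $m$ along $P$ is monomial.

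As $X$ is smooth, there is an effective $f$--exceptional Cartier divisor $E$ such that $-E$ is $f$--ample (\cite{km}, Lemma 2.62). For large $m$, the variety $\Gamma$ is the blow-up of the ideal $f_*\cO_\Gamma(-mE)$. This is a finite intersection of monomial ideals, so it is monomial. The same argument applies to $g$, and (3) follows.

The implication from (3) to (4) is the weak factorization theorem for toroidal birational maps \cite{amr}. Finally, the blow-up of a stratum pulls the logarithmic cotangent bundle back to the logarithmic cotangent bundle, so (4) implies (2), and (2) implies (1).
\end{proof}

\section{Flips, flops and weighted blow-ups}

\subsection{Small modifications of orbifolds.}

A birational map of orbifolds is \emph{small} if it restricts to an isomorphism between open substacks whose complements have codimension at least two. Flips and flops between orbifolds are small. A birational local embedding of orbifolds is finite, hence an isomorphism. So by Theorem \ref{defect} a small map which preserves $\ch_2$ is an isomorphism, with no assumption on the canonical class. The sign in that theorem gives more.

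\begin{corollary}\label{convex}
Let $X_1,\dots,X_s$ be orbifolds identified with each other by compatible small maps, none of which is an isomorphism. On a common model $Y$, the numerical classes of the pull-backs of $\ch_2(X_1),\dots,\ch_2(X_s)$ are distinct, and each is a vertex of their convex hull.
\end{corollary}

\begin{proof}
Let $H_i$ be ample on $X_i$ and $A$ ample on $Y$. By Theorem \ref{defect}, for large $t$ the intersection with $(tH_i+A)^{n-2}$ is strictly greater on $\ch_2(X_i)$ than on any $\ch_2(X_j)$ with $j\neq i$.
\end{proof}

In dimension three no common model is needed.

\begin{corollary}\label{threefolds}
Let $\phi:X\dashrightarrow X'$ be a small map of three-dimensional orbifolds which is not an isomorphism. Then for every ample divisor $H$ on $X$,
$$\ch_2(X)\cdot H>\ch_2(X')\cdot\phi_*H.$$
In particular, a small self-map of $X$ is an automorphism if and only if it fixes the linear form $\ch_2(X)$ on the N\'eron--Severi space.
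\end{corollary}

\begin{proof}
Suppose that the map of coarse spaces were regular. By the Extension Lemma, $\phi$ would be a morphism of smooth stacks. It is \'etale in codimension one, so it would be \'etale, and thus an isomorphism. Hence the normalized graph of the coarse map is not isomorphic to $\ul X$. Since $\ul X$ is $\QQ$--factorial, this graph contains a divisor $P$ which is exceptional over $\ul X$ (\cite{km}, Corollary 2.63). As $\phi$ is small, $P$ is exceptional over $\ul X'$ too. Being finite over its image in $\ul X\times\ul X'$, it maps onto a curve in each factor. So $\dim B(\phi)=1$, and $\delta(\phi)\cdot H>0$ by Theorem \ref{defect}. The projection formula gives the stated inequality.
\end{proof}

\subsection{Examples.}

\begin{example}\label{weighted}
Let $\tilde X\to X$ be the weighted blow-up, with weights $w_1,\dots,w_c$ and $c\geq2$, of a transverse intersection $W$ of smooth divisors of classes $a_1,\dots,a_c$ in a projective manifold. Let $E$ be the exceptional divisor, and $\phi$ the inverse of the blow-up. The Chern class formula of \cite{mm}, Section 2, gives
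$$\delta(\phi)=-\frac12\Big(1+\sum_iw_i^2\Big)E^2+\Big(\sum_iw_ia_i\Big)E$$
on $\tilde X$. With $b=\dim W$ and $A=-E$, as allowed by Remark \ref{relative}, the first nonzero number in Theorem \ref{negativity} is
$$\delta(\phi)\cdot H^b(-E)^{c-2}=\frac{1+\sum_iw_i^2}{2\prod_iw_i}\,H^b\cdot W.$$
Theorem \ref{defect} says that the sign seen here persists for maps with no explicit description.
\end{example}

\begin{example}\label{two}
Let $i:P\hookrightarrow Y$ be a smooth divisor in a projective manifold, with two smooth fibrations $p:P\to W$ and $p':P\to W'$ of the same positive relative dimension. Suppose that $P$ can be contracted along each of them, giving algebraic spaces $X$ and $X'$. Suppose also that each contraction is, locally analytically, the product of the base with the blow-up of the vertex of the cone over a smooth projective variety.

The image $\hO_X$ of the one-forms of $X$ is then locally free on $Y$. Indeed, let $s$ be an equation of $P$, $w$ coordinates on $W$, and $u$ coordinates on the fibres of $p$. Then $\hO_X$ has the basis $dw$, $ds$, $s\,du$. So there is an exact sequence
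$$0\to\hO_X\to\Omega_Y(\log P)\to i_*\cQ\to0,\qquad \cQ=\Omega_Y(\log P)|_P\,/\,p^*\Omega_W,$$
and similarly for $X'$. In $K$--theory this yields
\begin{equation}\label{ktheory}
[\hO_X]-[\hO_{X'}]=i_*\big([p^*\Omega_W]-[p'^*\Omega_{W'}]\big).
\end{equation}
By Riemann--Roch, the first Chern classes agree and
\begin{equation}\label{flop}
\ch_2(\hO_X)-\ch_2(\hO_{X'})=i_*(p^*K_W-p'^*K_{W'}).
\end{equation}
For the standard flop, $P=\PP^r\times\PP^r$ with hyperplane classes $h$ and $h'$, and the right side is $(r+1)i_*(h'-h)$.
\end{example}

\begin{remark}
The hypotheses of the main theorems are all needed.

a) A quadratic Cremona transformation of $\PP^2$ preserves $c_2$ but not $c_1$. A standard flop of projective threefolds preserves $c_1$, $c_3$ and all Chern numbers, but not $c_2$.

b) One side must be smooth. In Example \ref{two} take elliptic curves $W$ and $W'$, let $\cL$ be the exterior product of two line bundles of degree three, and let $P$ be the negative section of $Y=\PP(\cO\oplus\cL)\to W\times W'$. Then $X$ and $X'$ are normal projective threefolds, fibred in cones over plane cubics. By (\ref{ktheory}) their Nash bundles have the same Chern classes on $Y$, but the map $X\dashrightarrow X'$ is not regular.

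c) Properness cannot replace projectivity. Let $Y$ be the blow-up of the node of a factorial quartic threefold with one node, and let $X$ and $X'$ be the two small resolutions, which are smooth proper algebraic spaces. The two rulings of $P$ are numerically equivalent on $Y$. By (\ref{flop}), the flop preserves $c_1$ and $c_2$.

d) In Theorem \ref{criterion} the target cannot be a stack. Take a quartic surface with two nodes. Let $X$ resolve the first and have an orbifold point over the second, and let $X'$ do the opposite. Both have $c_1=0$ and $c_2=24-\frac32$, but $X\dashrightarrow X'$ contracts a curve.

e) The assumption on divisors in Theorem \ref{toroidal} is needed. Blow up a smooth projective toric surface at a general point of the boundary, and take the strict transform as $D$. Two choices of the point give pairs with the same logarithmic Chern classes, $c_1=0$ and $c_2=1$, and the map between them is not toroidal.
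\end{remark}

\section*{Appendix. Extension of a map into a stack}

The following is the purity lemma of Abramovich and Vistoli (\cite{av}, Lemma 2.4.1), stated there for surfaces. Their argument works in any dimension, and we include it for completeness.

\begin{extlemma}
Let $V$ be a normal stack, $V^0$ a dense open substack, and $\phi:V^0\to Z$ a morphism to a stack $Z$. An extension of $\phi$ to $V$ is unique up to a unique isomorphism. It exists if $V$ is smooth, $V\setminus V^0$ has codimension at least two, and the composition $V^0\to\ul Z$ extends to $V$.
\end{extlemma}

\begin{proof}
As $Z$ is separated, the space of isomorphisms between two extensions is finite over $V$. Its given section over $V^0$ extends uniquely to $V$, by normality. This proves uniqueness, and shows that existence is a local question in the \'etale topology of $V$.

Locally in the \'etale topology of $\ul Z$, the stack $Z$ has the form $[W/G]$ with $W$ affine and $G$ finite (\cite{av}, Lemma 2.2.3). Since the map to $\ul Z$ extends, we may assume that $Z=[W/G]$ and that $V$ is a smooth scheme. Then $\phi$ consists of a $G$--torsor $T^0\to V^0$ and an equivariant morphism $T^0\to W$. By the purity of the branch locus, $T^0$ extends to a $G$--torsor $T\to V$. As $T$ is smooth and $T\setminus T^0$ has codimension at least two, the morphism to the affine scheme $W$ extends to $T$, and it remains equivariant.
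\end{proof}

\end{document}
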